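\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[Traces and homology cobordism]{Traces and an infinite-rank summand of the homology cobordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dai, Hom, Stoffregen, and Truong that the homology cobordism group has a $\Z^\infty$-summand. Earlier proofs pass through a classification of almost $\iota$-complexes. We use the same input from involutive Heegaard Floer homology, but replace the classification by an elementary lemma about traces. The homomorphisms come from rescaling the differentials of a Bockstein spectral sequence.
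\end{abstract}

\maketitle

\section{Introduction}

Oriented integer homology three-spheres, taken up to smooth homology cobordism, form an abelian group $\Theta^3_\Z$ under connected sum. Furuta \cite{Furuta} and Fintushel--Stern \cite{FS} found a subgroup of $\Theta^3_\Z$ isomorphic to $\Z^\infty=\bigoplus_{n\geq 1}\Z$, and Fr{\o}yshov \cite{Froyshov} found a $\Z$-summand. Dai, Hom, Stoffregen, and Truong strengthened both results:

\begin{theorem}[\cite{DHST}]\label{thm:main}
The group $\Theta^3_\Z$ has $\Z^\infty$ as a direct summand. The Brieskorn spheres $Y_i=\Sigma(2i+1,4i+1,4i+3)$, for $i\geq 1$, form a basis of such a summand.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{DHST}, the topological input consists of two earlier results. One is the homomorphism $h\colon\Theta^3_\Z\to\Inv$ to the local equivalence group of $\iota$-complexes, which Hendricks, Manolescu, and Zemke \cite{HMZ} built from involutive Heegaard Floer homology \cite{HM}. The other is the computation of $h(Y_i)$ \cite{Stoffregen,DM}. The difficulty is the algebraic problem of constructing homomorphisms from $\Inv$ to $\Z$.

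In \cite{DHST}, this is solved by passing to \emph{almost $\iota$-complexes}, in which $\iota$ is remembered only modulo $U$. These are classified up to local equivalence by an explicit list of standard complexes, from which one reads off integers $\phi_n$. The additivity of the $\phi_n$ takes a second argument, involving shift maps and adapted bases of tensor products. Rostovtsev \cite{Rostovtsev} streamlined both steps using precurves and immersed curves, obtaining the classification from an arrow-sliding algorithm. More recently, Lipshitz \cite{Lipshitz} gave a short proof of the parallel classification for knot-like complexes \cite{DHSTknots}, while adapting the strategy to Khovanov homology.

Our proof neither establishes nor quotes such a classification. We regard $\HFhat(Y)$ as the first page of the Bockstein spectral sequence of $\CFm(Y)$, whose last page $E_\infty$ is a line. The first page also carries the differential $\omega=1+\iota$, with homology $H_\omega$. A single duality statement, the trace lemma, produces morphisms with prescribed effect on $E_\infty$ and $H_\omega$. It has two consequences:
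\begin{enumerate}
\item After a local equivalence, $H_\omega$ is also a line.
\item If each differential $d_n$ is multiplied by an indeterminate $t_n$, then the rescaled spectral sequence admits a local map to the original one.
\end{enumerate}
The map in (2) acts on each of the lines $H_\omega$ and $E_\infty$ by a scalar. Our invariant is the ratio of these two scalars, and it is multiplicative because maps can be tensored. Writing $\F=\Z/2\Z$, we obtain:

\begin{theorem}\label{thm:chi}
Let $K=\F(t_1,t_2,\ldots)$. There is a homomorphism $\chi\colon\Inv\to K^\times$ such that $\chi(h(Y_i))=t_i$ for every $i\geq 1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\in K^\times$, let $\ord_n(r)$ be the exponent of $t_n$ in the prime factorization of $r$. This is zero for all but finitely many $n$. Thus $(\ord_n\circ\chi\circ h)_{n\geq 1}$ is a homomorphism $\Theta^3_\Z\to\Z^\infty$. It sends $Y_i$ to the $i$th basis vector, so it is split by the homomorphism sending that vector to $Y_i$.
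\end{proof}

Several ideas below have antecedents. From \cite{DHST} we take the idea of keeping $\iota$ only on $\HFhat$, as well as the use of $H_\omega$ and its K\"unneth formula. Our Lemma~\ref{lem:compare} is a version of their total order, and $\chi$ is a many-variable version of their pivotal homomorphism, which compares the gradings of the same two lines. Passing to a representative whose local self-maps are invertible is the idea behind the connected complex of Hendricks, Hom, and Lidman \cite{HHL}. Combining traces with Fitting's lemma is familiar from modular representation theory, as in work of Benson and Carlson \cite{BC}. What we add is the use of the trace lemma in place of the classification, and of rescaling in place of the shift maps.

\subsection*{Organization}
Section~\ref{sec:2} states the two results that we quote. In Section~\ref{sec:3} we pass from complexes to spectral sequences. The argument proper is in Section~\ref{sec:4}, which proves the trace lemma, and Section~\ref{sec:5}, which constructs $\chi$. Section~\ref{sec:6}, which is not needed for Theorem~\ref{thm:main}, identifies $\ord_n\circ\chi$ with $\phi_n$.

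\section{Input from Involutive Floer Homology}\label{sec:2}

We recall the algebraic framework of \cite[Section 8]{HMZ}.

\begin{definition}
An \emph{$\iota$-complex} is a finitely generated, free, $\Z$-graded chain complex $C$ over $\F[U]$, where $\deg U=-2$, together with a grading-preserving chain map $\iota\colon C\to C$ satisfying $\iota^2\simeq 1$. We require that $U^{-1}H_*(C)\cong\F[U,U^{-1}]$, supported in even gradings. A \emph{local map} is a grading-preserving chain map that commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}H_*$. Two $\iota$-complexes are \emph{locally equivalent} if there are local maps in both directions. All maps and homotopies here are $\F[U]$-linear.
\end{definition}

\begin{theorem}[{\cite[Proposition 8.8 and Theorem 1.8]{HMZ}}]\label{thm:HMZ}
The local equivalence classes of $\iota$-complexes form an abelian group $\Inv$ under the operation $(C\otimes_{\F[U]}C',\iota\otimes\iota')$. The assignment $Y\mapsto(\CFm(Y)[-2],\iota)$ induces a homomorphism $h\colon\Theta^3_\Z\to\Inv$.
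\end{theorem}

The second result combines Stoffregen's calculation for these Brieskorn spheres \cite[Theorem 1.8]{Stoffregen} with Dai and Manolescu's description of $\iota$ for Seifert spaces \cite[Sections 4--6 and the proof of Theorem 1.7]{DM}. See also \cite[Sections 1.2 and 4]{DS}.

\begin{theorem}[\cite{Stoffregen,DM}]\label{thm:Brieskorn}
Up to an overall grading shift, $h(Y_i)$ is represented by the complex $C_i$ with basis $x,y,z$ and
\[
\partial x=\partial y=0,\quad \partial z=U^i(x+y),\qquad \iota x=y,\quad \iota y=x,\quad \iota z=z.
\]
\end{theorem}

\section{Spectral Sequences with an Involution}\label{sec:3}

In this section and the next, $k$ is any field of characteristic two. Vector spaces are finite-dimensional and ungraded.

\subsection{$\iota$-sequences}
By a \emph{spectral sequence} $E$ over $k$ we mean vector spaces $E_1,E_2,\ldots$ with square-zero endomorphisms $d_n$ and identifications $E_{n+1}=H(E_n,d_n)$. For dimension reasons $d_n=0$ when $n$ is large, and we write $E_\infty$ for the stable page. A \emph{map of spectral sequences} $f\colon E\to E'$ is a sequence of chain maps $f_n\colon E_n\to E_n'$, each inducing the next. We identify $f$ with $f_1$, which determines it. The tensor product $E\otimes E'$ has pages $E_n\otimes E_n'$, differentials $d_n\otimes 1+1\otimes d_n$, and the K\"unneth identifications.

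\begin{definition}
An \emph{$\iota$-sequence} is a spectral sequence $E$ with $\dim E_\infty=1$, together with a linear map $\iota\colon E_1\to E_1$ satisfying $\iota^2=1$. A \emph{morphism} of $\iota$-sequences is a map of spectral sequences $f$ that commutes with $\iota$ on the first page. It is \emph{local} if $f_\infty\neq0$. We write $E\sim E'$ if there are local morphisms in both directions.
\end{definition}

No relation between $\iota$ and the $d_n$ is imposed. We give $E\otimes E'$ the involution $\iota\otimes\iota$. Composites and tensor products of local morphisms are local, so $\sim$ is an equivalence relation compatible with $\otimes$.

\begin{definition}
Let $E$ be an $\iota$-sequence. The map $\omega=1+\iota$ has square zero, and we set $H_\omega(E)=H(E_1,\omega)$. We write $f_\omega$ for the map on $H_\omega$ induced by a morphism $f$. We call $E$ \emph{lean} if $\dim H_\omega(E)=1$.
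\end{definition}

\subsection{The Bockstein spectral sequence}
Let $C$ be an $\iota$-complex. Its Bockstein spectral sequence $E(C)$ (compare \cite{Browder}) is obtained by setting $Z_n=\{c\in C\mid\partial c\in U^nC\}$ and
\[
E_n(C)=\frac{Z_n}{UZ_{n-1}+U^{1-n}\partial Z_{n-1}},\qquad d_n[c]=[U^{-n}\partial c].
\]
The identification of $E_{n+1}$ with $H(E_n,d_n)$ is induced by $Z_{n+1}\subset Z_n$. The construction is natural for chain maps, and $E_1(C)=H_*(C/UC)$.

Concretely, by Smith normal form the chain complex $C$ is the direct sum of one copy of $\F[U]$ and some two-generator complexes $\partial a=U^mb$. The copy of $\F[U]$ contributes one generator to every page. A two-generator summand contributes $[a]$ and $[b]$ to the pages with $n\leq m$, and they are cancelled by $d_m[a]=[b]$. Thus sending a cycle to its class gives a natural isomorphism
\[
L/UL\cong E_\infty(C),\qquad\text{where } L=H_*(C)/\text{torsion}\cong\F[U].
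\]
Since $\iota$ induces an involution of $H_*(C/UC)$, we see that $E(C)$ is an $\iota$-sequence over $\F$.

\begin{lemma}\label{lem:bockstein}
Let $C$ and $C'$ be $\iota$-complexes. Then $E(C\otimes C')\cong E(C)\otimes E(C')$. If $C$ and $C'$ are locally equivalent, then $E(C)\sim E(C')$.
\end{lemma}

\begin{proof}
The formula $[c]\otimes[c']\mapsto[c\otimes c']$ defines an $\iota$-equivariant isomorphism of first pages, by the K\"unneth theorem over $\F$. If it defines an isomorphism of $n$th pages, then this isomorphism commutes with $d_n$ by the Leibniz rule. It therefore induces an isomorphism of the next pages, which is given by the same formula. This proves the first claim.

Local maps $f\colon C\to C'$ and $g\colon C'\to C$ induce morphisms of $\iota$-sequences. The composite $gf$ induces a nonzero grading-preserving endomorphism of $L\cong\F[U]$, which must be the identity. Hence $g_\infty f_\infty=1$, and both morphisms are local.
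\end{proof}

\section{The Trace Lemma and Its Consequences}\label{sec:4}

\subsection{The trace lemma}
We use three facts from linear algebra. First, $(g,f)\mapsto\tr(gf)$ is a perfect pairing between $\Hom(W,V)$ and $\Hom(V,W)$. Second, every linear map between the homologies of two complexes over a field is induced by a chain map. Third, a chain endomorphism of $(V,d)$ has the same trace on $V$ as on $H(V,d)$. Indeed, its traces on $V/\ker d$ and $\im d$ are equal, and so cancel in characteristic two. In particular, every endomorphism $f$ of an $\iota$-sequence satisfies
\begin{equation}\label{eq:hopf}
\tr f_\infty=\tr f=\tr f_\omega.
\end{equation}

We first observe that the invariance of traces characterizes maps of spectral sequences.

\begin{lemma}\label{lem:detect}
Let $E$ and $E'$ be spectral sequences, and let $g\colon E_1'\to E_1$ and $a\colon E_\infty'\to E_\infty$ be linear maps. Suppose that $\tr(gf)=\tr(af_\infty)$ for every map of spectral sequences $f\colon E\to E'$. Then $g$ is a map of spectral sequences, and $g_\infty=a$.
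\end{lemma}

\begin{proof}
Set $g_1=g$. Suppose inductively that $g_1,\ldots,g_{n-1}$ are chain maps, so that the induced map $g_n$ is defined. Let $s\colon E_n\to E_n'$ be any linear map. The chain map $d_ns+sd_n$ induces zero on all later pages, and it can be lifted successively to chain maps on the earlier pages. Hence it equals $f_n$ for some map of spectral sequences $f$ with $f_\infty=0$. Then
\[
0=\tr(gf)=\tr(g_nf_n)=\tr\big((g_nd_n+d_ng_n)s\big).
\]
Since $s$ is arbitrary, $g_n$ is a chain map. This completes the induction.

We now have $\tr(g_\infty f_\infty)=\tr(gf)=\tr(af_\infty)$ for all $f$. Every linear map $E_\infty\to E_\infty'$ lifts to a map of spectral sequences, so $g_\infty=a$.
\end{proof}

\begin{lemma}[Trace Lemma]\label{lem:trace}
Let $E$ and $E'$ be $\iota$-sequences, and let $a\colon E_\infty'\to E_\infty$ and $b\colon H_\omega(E')\to H_\omega(E)$ be linear maps. Suppose that
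\[
\tr(af_\infty)=\tr(bf_\omega)\qquad\text{for every morphism } f\colon E\to E'.
\]
Then there is a morphism $g\colon E'\to E$ with $g_\infty=a$ and $g_\omega=b$.
\end{lemma}

\begin{proof}
Inside $\Hom(E_1,E_1')$, let $A$ be the subspace of maps of spectral sequences, and let $B$ be the subspace of maps commuting with $\omega$. By hypothesis, the functional $\tr(af_\infty)$ on $A$ and the functional $\tr(bf_\omega)$ on $B$ agree on $A\cap B$. They therefore have a common extension to $\Hom(E_1,E_1')$, which is of the form $f\mapsto\tr(gf)$ for some linear map $g\colon E_1'\to E_1$.

By Lemma~\ref{lem:detect}, $g$ is a map of spectral sequences with $g_\infty=a$. Now apply that lemma to the spectral sequences with first pages $(E_1,\omega)$ and $(E_1',\omega)$ and no later differentials. It shows that $g$ commutes with $\omega$ and that $g_\omega=b$.
\end{proof}

\subsection{Comparability and lean representatives}
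We apply the trace lemma twice, once with $b=0$ and once with $b$ of rank one.

\begin{lemma}\label{lem:compare}
For any $\iota$-sequences $E$ and $E'$, there is a local morphism $E\to E'$ or a local morphism $E'\to E$.
\end{lemma}

\begin{proof}
If $f_\infty=0$ for every morphism $f\colon E\to E'$, then the trace lemma applies with $a\neq0$ and $b=0$.
\end{proof}

\begin{lemma}\label{lem:lean}
Every $\sim$-equivalence class contains a lean $\iota$-sequence.
\end{lemma}

\begin{proof}
Choose $E$ in the given class with $\dim E_1$ minimal. We claim that every local endomorphism $f$ of $E$ is bijective on $E_1$, and hence on $H_\omega(E)$. For $N$ large, Fitting's lemma gives $E_1=\im f^N\oplus\ker f^N$. The projection $e$ onto the first summand is a polynomial in $f$, so it is a morphism. It is local because $ef^N=f^N$. Since each $e_n$ is an idempotent chain map, the spaces $e_nE_n$ form an $\iota$-sequence $eE$, and inclusion and projection show that $eE\sim E$. Minimality forces $e=1$, which proves the claim.

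Taking $f=1$ in \eqref{eq:hopf} shows that $H_\omega(E)$ contains a nonzero vector $v$. Consider the subspace
\[
W=\{f_\omega v\mid f\text{ is an endomorphism of }E\text{ with }f_\infty=0\}.
\]
If $f_\infty=0$, then $1-f$ is local, so $f_\omega v\neq v$ by the claim. Thus $v\notin W$, and we can choose a projection $b$ of $H_\omega(E)$ onto the line $kv$ with $b(W)=0$.

Let $f$ be any endomorphism of $E$, acting on $E_\infty$ by the scalar $\lambda$. Then $f_\omega v-\lambda v\in W$, so $bf_\omega v=\lambda v$. As $bf_\omega$ has image in $kv$, this gives $\tr(bf_\omega)=\lambda=\tr f_\infty$. The trace lemma now provides an endomorphism $g$ with $g_\infty=1$ and $g_\omega=b$. By the claim, $b$ is bijective. Hence $H_\omega(E)=kv$.
\end{proof}

\section{A Homomorphism from $\Inv$ to $K^\times$}\label{sec:5}

\subsection{Rescaling}
Recall that $K=\F(t_1,t_2,\ldots)$.

\begin{definition}
Let $E$ be an $\iota$-sequence over $\F$, and let $E_K=E\otimes_\F K$. The \emph{rescaling} $E^t$ is the $\iota$-sequence over $K$ with the same pages and involution as $E_K$, but with differentials $t_nd_n$.
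\end{definition}

This makes sense because $t_nd_n$ has the same kernel and image as $d_n$. A morphism $E\to E'$ extends $K$-linearly to morphisms $E_K\to E_K'$ and $E^t\to(E')^t$. We also have $(E\otimes E')^t=E^t\otimes(E')^t$.

\begin{lemma}\label{lem:rescale}
For every $\iota$-sequence $E$ over $\F$, we have $E^t\sim E_K$.
\end{lemma}

\begin{proof}
The chain map conditions for morphisms $E^t\to E_K$ and $E_K\to E^t$ are, respectively,
\[
d_nf_n=t_nf_nd_n\qquad\text{and}\qquad d_nf_n=t_n^{-1}f_nd_n.
\]
Let $\sigma$ be the field automorphism of $K$ that inverts every $t_n$. It acts on each page $E_n\otimes_\F K$ through the second factor, compatibly with $\iota$, with the $d_n$, and with passage to homology. Therefore $f\mapsto\sigma f\sigma^{-1}$ exchanges morphisms in the two directions, and it preserves locality. By Lemma~\ref{lem:compare} there is a local morphism in one direction, so there is one in each.
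\end{proof}

\subsection{The invariant $\chi$}
Let $E$ be a lean $\iota$-sequence over $\F$. The lines $E_\infty$ and $H_\omega(E)$ each have a unique generator, so the corresponding lines of $E_K$ and $E^t$ are identified with $K$. If $f$ is a local morphism between any two $\iota$-sequences arising in this way, we may thus regard $f_\infty$ and $f_\omega$ as scalars and set
\[
\rho(f)=f_\omega/f_\infty\in K.
\]
Clearly $\rho(gf)=\rho(g)\rho(f)$. By \eqref{eq:hopf}, we have $\rho(f)=1$ whenever $f$ is a local endomorphism.

\begin{lemma}\label{lem:welldefined}
Let $E\sim E'$ be lean $\iota$-sequences over $\F$, and let $f\colon E^t\to E_K$ and $f'\colon(E')^t\to E_K'$ be local morphisms. Then $\rho(f)=\rho(f')\neq0$.
\end{lemma}

\begin{proof}
Choose local morphisms $p\colon E\to E'$ and $q\colon E'\to E$. By Lemma~\ref{lem:rescale}, there is also a local morphism $g\colon E_K\to E^t$. Then $qp$, $fg$, and the composite
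\[
E_K\xrightarrow{\ g\ }E^t\xrightarrow{\ p\ }(E')^t\xrightarrow{\ f'\ }E_K'\xrightarrow{\ q\ }E_K
\]
are local endomorphisms of $E_K$. The first gives $\rho(q)\rho(p)=1$, and the other two then give $\rho(f)\rho(g)=1=\rho(f')\rho(g)$.
\end{proof}

\begin{definition}\label{def:chi}
Let $C$ be an $\iota$-complex. Using Lemma~\ref{lem:lean}, choose a lean $\iota$-sequence $E\sim E(C)$ over $\F$. Using Lemma~\ref{lem:rescale}, choose a local morphism $f\colon E^t\to E_K$. We define $\chi(C)=\rho(f)$.
\end{definition}

By Lemmas~\ref{lem:bockstein} and~\ref{lem:welldefined}, this is a well-defined function $\chi\colon\Inv\to K^\times$. It is unaffected by grading shifts.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Given $\iota$-complexes $C$ and $C'$, choose $(E,f)$ and $(E',f')$ as in Definition~\ref{def:chi}. Lemma~\ref{lem:bockstein} gives $E\otimes E'\sim E(C\otimes C')$. Over either $\F$ or $K$, there is a natural map
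\[
H_\omega(E)\otimes H_\omega(E')\to H_\omega(E\otimes E'),\qquad[v]\otimes[v']\mapsto[v\otimes v'].
\]
It is well defined because $\omega u\otimes v'=\omega(u\otimes v')$ when $\iota v'=v'$, and symmetrically. To see that it is an isomorphism, use the Jordan form of $\omega$ to write each first page as the sum of a trivial and a free representation of $\Z/2\Z$. Free representations have no $\omega$-homology, and the tensor product of a free representation with any representation is free. So only the trivial summands contribute to either side.

It follows that $E\otimes E'$ is lean, and that the local morphism
\[
f\otimes f'\colon(E\otimes E')^t\to(E\otimes E')_K
\]
acts by $f_\omega f_\omega'$ on $H_\omega$. It acts by $f_\infty f_\infty'$ on the last page. Hence $\chi(C\otimes C')=\chi(C)\chi(C')$.

Finally, let $E=E(C_i)$, with $C_i$ as in Theorem~\ref{thm:Brieskorn}. The first page has basis $x,y,z$, and the only nonzero differential is $d_iz=x+y$. Thus $E_\infty$ is generated by $[x]$. Since $\iota$ exchanges $x$ and $y$ and fixes $z$, the sequence $E$ is lean, with $H_\omega(E)$ generated by $[z]$. The map
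\[
f(x)=x,\qquad f(y)=y,\qquad f(z)=t_iz
\]
commutes with $\iota$ and satisfies $d_if=t_ifd_i$, so it is a morphism $E^t\to E_K$. It has $f_\infty=1$ and $f_\omega=t_i$. Therefore $\chi(h(Y_i))=t_i$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comparison and Further Remarks}\label{sec:6}

We finish by relating $\chi$ to the invariants of \cite{DHST}. The construction of $E(C)$ and the proof of Lemma~\ref{lem:bockstein} use $\iota$ only through its action on $H_*(C/UC)$. They apply without change to almost $\iota$-complexes, so $\chi$ is also a homomorphism on the almost local equivalence group $\widehat{\Inv}$ of \cite{DHST}.

\begin{example}
A standard complex $C$ in the sense of \cite[Definition 4.1]{DHST} has a basis $T_0,\ldots,T_{2m}$. For odd $j$, the map $\omega$ takes one of $T_{j-1},T_j$ to the other. For even $j>0$ there is a nonzero integer $b_j$, with $\partial T_j=U^{n}T_{j-1}$ if $b_j=n>0$, and $\partial T_{j-1}=U^{n}T_j$ if $b_j=-n<0$. Here $E_\infty$ is generated by $[T_0]$ and $H_\omega$ by $[T_{2m}]$. Define $f(T_j)=c_jT_j$, where $c_0=1$ and
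\[
c_j=\begin{cases}c_{j-1}&\text{if $j$ is odd,}\\ t_n^{\pm1}c_{j-1}&\text{if $j$ is even and $b_j=\pm n$.}\end{cases}
\]
This is a local morphism $E(C)^t\to E(C)_K$, and so
\[
\chi(C)=c_{2m}=\prod_{n\geq1}t_n^{\phi_n(C)},\qquad\phi_n(C)=\#\{j\mid b_j=n\}-\#\{j\mid b_j=-n\}.
\]
\end{example}

Every class in $\widehat{\Inv}$ has a standard representative by \cite[Theorem 6.2]{DHST}, so $\ord_n\circ\chi=\phi_n$. Our projection $\Theta^3_\Z\to\Z^\infty$ is therefore the same as the original one. The classification is used only to make this comparison. It contains more information than the $\phi_n$, and our argument does not recover it.

\begin{remark}
As noted in \cite{DHST}, the Floer-theoretic input is also available for $\Z/2\Z$-homology spheres and $\Z/2\Z$-homology cobordisms, provided that rational gradings are allowed. This change does not affect any argument above, so the $Y_i$ also span a $\Z^\infty$-summand of the $\Z/2\Z$-homology cobordism group.
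\end{remark}

\begin{thebibliography}{DHST23}

\bibitem[BC86]{BC}
D.~J. Benson and J.~F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

\bibitem[Bro61]{Browder}
W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.

\bibitem[DHST21]{DHSTknots}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021), 275--338.

\bibitem[DHST23]{DHST}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023), 2365--2432. Numbering follows arXiv:1810.06145.

\bibitem[DM19]{DM}
I.~Dai and C.~Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, J. Inst. Math. Jussieu \textbf{18} (2019), 1115--1155.

\bibitem[DS19]{DS}
I.~Dai and M.~Stoffregen, \emph{On homology cobordism and local equivalence between plumbed manifolds}, Geom. Topol. \textbf{23} (2019), 865--924.

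\bibitem[FS90]{FS}
R.~Fintushel and R.~J. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. (3) \textbf{61} (1990), 109--137.

\bibitem[Fr{\o}02]{Froyshov}
K.~A. Fr{\o}yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology \textbf{41} (2002), 525--552.

\bibitem[Fur90]{Furuta}
M.~Furuta, \emph{Homology cobordism group of homology $3$-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

\bibitem[HHL21]{HHL}
K.~Hendricks, J.~Hom, and T.~Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu \textbf{20} (2021), 187--224.

\bibitem[HM17]{HM}
K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[HMZ18]{HMZ}
K.~Hendricks, C.~Manolescu, and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. (N.S.) \textbf{24} (2018), 1183--1245.

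\bibitem[Lip26]{Lipshitz}
R.~Lipshitz, \emph{On Khovanov local equivalence groups}, preprint (2026), arXiv:2610.37595.

\bibitem[Ros24]{Rostovtsev}
D.~Rostovtsev, \emph{Almost $\iota$-complexes as immersed curves}, Quantum Topol. (2024), doi:10.4171/QT/219; arXiv:2012.07189.

\bibitem[Sto17]{Stoffregen}
M.~Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. Lond. Math. Soc. (3) \textbf{115} (2017), 1072--1117.

\end{thebibliography}

\end{document}
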